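\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bigS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{Amenable groups that are not algebraically recurrent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a finitely generated amenable group on which the tail of every simple random walk almost surely generates a proper subsemigroup. We also answer four questions of Benjamini, Finucane and Tessera: algebraic recurrence does not follow from the Liouville property, depends on the step distribution, does not pass to finite index subgroups, and fails for $\oplus_\Z\Z$.
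\end{abstract}

\section{Introduction}

Fix a countable group $G$ and a probability measure $\mu$ on $G$, and write $X_n=\zeta_1\cdots\zeta_n$ for the product of $n$ independent samples of $\mu$. \emph{All step distributions in this paper are symmetric, and their supports generate the group.} Benjamini, Finucane and Tessera \cite{BFT} proposed to study the walk through the semigroups that its path generates.

\begin{definition}[\cite{BFT}]
Write $\bigS_n$ for the semigroup generated by the elements $X_m$, $m\ge n$. The pair $(G,\mu)$ is \emph{algebraically recurrent} (AR) if almost surely $\bigS_n=G$ for every $n$. The group $G$ is AR if this holds for every $\mu$.
\end{definition}

It is proved in \cite{BFT} that torsion groups, finitely generated nilpotent groups and Liouville walks on virtually polycyclic groups are AR, and that the standard walk on a free group of rank at least five is not. As far as we know, no amenable group that fails to be AR has appeared in the literature. The same paper asks whether Liouville walks are AR, whether the property is independent of $\mu$, whether it passes to finite index subgroups, and whether $\oplus_\Z\Z$ is AR.

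Our main result is that amenability does not force algebraic recurrence, even for simple random walk. \emph{There is a two-generated elementary amenable group on which no finitely supported walk is AR} (Theorem~\ref{thm:amenable}). In fact, almost surely $\bigS_n$ does not contain the identity once $n$ is large.

All four questions have negative answers, and the solvable group $(\Z\wr\Z)\wr\Z$ settles the first three. It carries a Liouville walk that is not AR and has finite moments of every order $p<2$ (Theorem~\ref{thm:liouville}). This exponent is sharp: for any finitely generated amenable group $\Gamma$, every walk on $\Gamma\wr\Z$ with a finite second moment is AR (Theorem~\ref{thm:wreath}). We also extend the theorem of \cite{BFT} on nilpotent groups to all finitely generated groups of subexponential growth (Theorem~\ref{thm:growth}). We have not been able to decide whether a Liouville walk with \emph{finite support} must be AR.

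Two facts will be used repeatedly.

\begin{lemma}\label{lem:basic}
Let $G$ be finitely generated. Almost surely, for every $n$:
\begin{enumerate}
\item[(i)] each finite set $E\subset G$ has a translate $gE\subset\bigS_n$; in particular $\bigS_n$ generates $G$ as a group;
\item[(ii)] $\bigS_n$ maps onto $G/[G,G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some finite sequence of steps has partial products covering $E$, and this sequence occurs infinitely often. This gives (i). Part (ii) holds because finitely generated abelian groups are AR \cite{BFT}.
\end{proof}

Section~\ref{sec:AR} contains the positive results and Section~\ref{sec:liouville} the Liouville example. The main theorem is proved in Section~\ref{sec:amenable}, which can be read on its own. Section~\ref{sec:questions} lists some questions.

\section{Examples of AR walks}\label{sec:AR}

\subsection{Groups of subexponential growth}

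We use a theorem of Rosenblatt \cite{R}. If $G$ has subexponential growth and $D\subset G$ is nonempty, then there is a left-invariant, finitely additive measure $m$, defined on all subsets of $G$ and with values in $[0,\infty]$, such that $m(D)=1$.

\begin{theorem}\label{thm:growth}
Every finitely generated group of subexponential growth is AR.
\end{theorem}

\begin{proof}
Suppose that $S=\bigS_n$ satisfies Lemma~\ref{lem:basic} and $S\ne G$. Let $D$ be the union of the sets $S\triangle gS$, with $g$ in a finite generating set. Then $D$ is nonempty, and we take $m$ as above. All the sets $S\triangle gS$, $g\in G$, have finite measure. By invariance,
$$\psi(g)=m(S\setminus gS)-m(gS\setminus S)=\int(1_S-1_{gS})\,dm$$
is a homomorphism $G\to\R$. For $s\in S$ we have $sS\subset S$, so $\psi(s)=m(S\triangle sS)\ge0$. The elements with $m(S\triangle gS)=0$ form a subgroup. It is proper because $m(D)=1$, so it does not contain $S$. Thus $\psi$ is nonzero and is nonnegative on $S$, contradicting Lemma~\ref{lem:basic}(ii).
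\end{proof}

\subsection{Wreath products}

Let $\Gamma$ be finitely generated, and let $B$ be the group of finitely supported functions $\Z\to\Gamma$. We write $\Gamma\wr\Z=B\rtimes\langle t\rangle$, where $(tft^{-1})(x)=f(x-1)$, and set $\chi(ft^x)=x$. The functions supported in a set $I$ form a subgroup $B_I$, and we identify $\Gamma$ with $B_{\{0\}}$. The \emph{top} of $f\ne e$ is $\max\supp f$. Word lengths refer to $t$ and a finite symmetric generating set of $\Gamma$.

\begin{theorem}\label{thm:wreath}
If $\Gamma$ is finitely generated and amenable, then every walk on $\Gamma\wr\Z$ with a finite second moment is AR.
\end{theorem}

We may assume $\Gamma\ne\{e\}$. Fix $n$ and put $M=(\bigS_n\cap B)\cup\{e\}$. By Lemma~\ref{lem:basic}(ii), there are $u,v\in\bigS_n$ with $\chi(u)=1$ and $\chi(v)=-1$. Multiplying on the left by a power of $u$ or $v$ in Lemma~\ref{lem:basic}(i), we see that each finite subset of $B$ has a left translate inside $M$. We need two further lemmas. For subsemigroups of $\Z\wr\Z$, compare the local-global approach of Dong \cite{D}.

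\begin{lemma}\label{lem:top}
Almost surely, for every $\gamma\in\Gamma\setminus\{e\}$ and $\rho>1$, there are elements $f\in M$ with arbitrarily large top $x$ such that
$$f(x)=\gamma\qquad\text{and}\qquad\sum_{i\ge1}\rho^{-i}|f(x-i)|\le1.$$
The same holds with the orientation of $\Z$ reversed.
\end{lemma}

\begin{proof}
It is enough to treat a fixed $\rho$. Let $\sigma_R$ be the first time that $\chi(X_m)\ge R$. Write $X_{\sigma_R}=f_Rt^{x_R}$, and let $Q_R=\sum_x\rho^{x-x_R}|f_R(x)|$.

\medskip\noindent\emph{Claim: the variables $Q_R$, $R\ge1$, are tight.}

Choose $j>0$ with $p=\Pr(\chi(\zeta_1)=j)>0$. In the electrical network of the projected walk, a path of at most $d$ edges of conductance $p$ joins $R-d$ to $[R,\infty)$. So the expected number of visits to $R-d$ before $\sigma_R$ is at most $d/p$. A step of word length $\ell$ taken from $R-d$ contributes at most $\ell\rho^{\ell-d}$ to $Q_R$. The expected contribution of all steps with $\ell\le d/2$ is therefore at most $\sum_d d^2\rho^{-d/2}/p$. For each $\ell$, the expected number of steps of length $\ell$ with $d<2\ell$ is at most $2\ell^2\Pr(|\zeta_1|=\ell)/p$. This is summable in $\ell$, so the number and the lengths of these steps are tight. The Claim follows.

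\medskip
By Fatou's lemma, almost surely there is an integer $K$ with $Q_R\le K$ for infinitely many $R$. For fixed $k$, the walk visits $X_{\sigma_R}t^k\gamma t^{-k}$ within a bounded time after $\sigma_R$ with conditional probability bounded below. By the conditional Borel--Cantelli lemma, almost surely this happens for every $k$ and for infinitely many $R$ with $Q_R\le K$. For large such $R$,
$$f=X_{\sigma_R}t^k\gamma t^{-k}v^{x_R}=f_R\cdot\big(t^{x_R+k}\gamma t^{-x_R-k}\big)\cdot\big(t^{x_R}v^{x_R}\big)\in M.$$
The last factor is a product of the shifts of a fixed function by $x_R,x_R-1,\dots,1$. Its weight, defined as for $Q_R$, is bounded by some $K'$ independent of $R$. If $\rho^k>K+K'$, then $f$ has top $x_R+k$ and is as required. The reversed statement is proved in the same way.
\end{proof}

From here on the argument is deterministic. Let $I\subset\Z$ be an interval. Call a family $h=(h_x)_{x\in I}$ of homomorphisms $\Gamma\to\R$ \emph{positive} if
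$$\sum_{x\in\supp f}h_{x+y}(f(x))\ge0\qquad\text{whenever } f\in M,\ y\in I,\ y+\supp f\subset I.$$

\begin{lemma}\label{lem:positive}
On every sufficiently long finite interval, the only positive family is zero.
\end{lemma}

\begin{proof}
Let $\|h_x\|$ be the maximum of $h_x$ on the generators. Test positivity against one element from Lemma~\ref{lem:top} for each generator $\gamma$ and each orientation. This gives an integer $C$ such that
$$\|h_x\|\le C\max_{1\le i\le C}\|h_{x-i}\|,\qquad \|h_x\|\le C\max_{1\le i\le C}\|h_{x+i}\|,$$
each inequality holding whenever its indices lie in $I$. So the values on any $C$ consecutive sites bound the whole family.

Suppose the lemma fails. Translating, normalizing and passing to a limit, we obtain a nonzero positive family on $\Z$. Choose $f\in B$ with $ft^x\gamma t^{-x}\in M$ for all generators $\gamma$ and all $0\le x\le C$, and put $\lambda(h)=\sum_xh_x(f(x))$. Positive families satisfy $\lambda(h)\ge\max_{0\le x\le C}\|h_x\|$. Hence the positive families on $\Z$ with $\lambda(h)=1$ form a nonempty convex set, compact for pointwise convergence. The shift, followed by renormalization, maps this set continuously to itself. The Schauder--Tychonoff theorem gives a fixed point, that is, a positive family $h_x=r^xh_0$ with $r>0$ and $h_0\ne0$.

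If $r>1$, take $\gamma$ with $h_0(\gamma)<-\|h_0\|$. Lemma~\ref{lem:top} with $\rho=r$ then contradicts positivity. The case $r<1$ is symmetric. If $r=1$, then $ft^y\mapsto\sum_xh_0(f(x))$ is a homomorphism on $\Gamma\wr\Z$ that is nonzero on $B$ and nonnegative on $M$. This contradicts Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
For $y\ge0$ and $f\in B$, put $c_y=u^yv^y$ and $f^{(y)}=v^{-y}fv^y$. Then $f^{(y)}(x+y)$ is conjugate to $f(x)$, and
$$c_yf^{(y)}=u^yfv^y\in M\qquad\text{for } f\in M.$$
The support of $c_y$, and the set of sites where this conjugation is nontrivial, lie within bounded distance of $[0,y]$. Apply this to elements from Lemma~\ref{lem:top} whose tops are large and carry the generators of $\Gamma$. We find $C\ge1$ such that, for all $x>C$ and $\gamma\in\Gamma$, some element of $M\cap B_{[-C,x]}$ takes the value $\gamma$ at $x$. Enlarging $C$, we have the mirror statement as well. Let $J=[-C,C]$. Erasing values one at a time from the outside in, we see that every $g\in B$ has a multiple $mg\in B_J$ with $m\in M$. In particular,
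\begin{equation}\label{eq:z}
\text{for each finite } E\subset B \text{ there is } z\in B_J \text{ with } zE\subset M.
\end{equation}

Let $I=[C+1,R]$, with $R\ge3C+1$ large enough for Lemma~\ref{lem:positive}. For $y\in I$, choose $m_y\in M$ with $m_yc_y\in B_J$. Let $E\subset B$ be any finite set containing $e$, a symmetric generating set of $B_I$, and all the elements $(m_yc_y)^{-1}$. Take $z$ as in \eqref{eq:z}. Then $z\in M$, $z$ commutes with $B_I$, and
\begin{equation}\label{eq:shift}
zf^{(y)}=z(m_yc_y)^{-1}\cdot m_y\cdot c_yf^{(y)}\in M\qquad(f\in M,\ y\in I).
\end{equation}

\noindent\emph{Claim: $z^{-1}\in M$.}

Otherwise no negative power of $z$ lies in $M$. On the amenable group $\Delta=\langle z\rangle\times B_I$, define
$$\varphi(g)=\inf\{k\in\Z: z^kg\in M\}.$$
This function is subadditive, never equals $+\infty$, and vanishes at $e$. So it is finite, and
$$-\varphi(g)\le\varphi(w)-\varphi(gw)\le\varphi(g^{-1})\qquad(g,w\in\Delta).$$
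Let $h(g)$ be the average of the middle term over $w$, with respect to a left-invariant mean. Then $h:\Delta\to\R$ is a homomorphism, $h(z)=1$, and $h\ge0$ on $M\cap\Delta$.

If $f\in M$, $y\in I$ and $f^{(y)}\in B_I$, then \eqref{eq:shift} applied to $f^k$ gives $1+kh(f^{(y)})\ge0$ for all $k\ge1$. So $h$ restricts to a positive family on $I$, and therefore vanishes on $B_I$. Now let $y=2C+1$, so that $y+J\subset I$. By \eqref{eq:z}, there is $z_1\in B_J$ with $z_1v^yz^{-2}v^{-y}\in M$. By \eqref{eq:shift}, the element $zz_1^{(y)}z^{-2}$ lies in $M\cap\Delta$. But $h$ equals $-1$ there, which proves the Claim.

\medskip
The Claim gives $E\subset M$. As $E$ can be arbitrarily large, $M=B$, and so $\bigS_n=\Gamma\wr\Z$.
\end{proof}

\subsection{Extensions with an involution}

\begin{lemma}\label{lem:involution}
Let $G$ be finitely generated, let $A\triangleleft G$ be abelian, and suppose that some involution $\sigma\in G$ acts on $A$ by inversion. If $G/A$ is AR, then so is $G$.
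\end{lemma}

\begin{proof}
Almost surely $\bigS_n$ maps onto $G/A$. So for each $s\in\bigS_n$ there is $s'\in\bigS_n$ with $ss'\in A\sigma$. Every element of $A\sigma$ has square $e$, and thus $s^{-1}=s'ss'\in\bigS_n$. Lemma~\ref{lem:basic}(i) now gives $\bigS_n=G$.
\end{proof}

\section{A Liouville walk}\label{sec:liouville}

In this section $\Gamma=\Z\wr\Z$, with lamp generator $\alpha$ and shift $\beta$, and $W=\Gamma\wr\Z$.

\begin{theorem}\label{thm:liouville}
There is a Liouville walk on $W$, with finite moments of every order $p<2$, for which almost surely $e\notin\bigS_n$ for all large $n$.
\end{theorem}

We use steps whose record values are eventually attained only once. This device comes from the work of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} and of Erschler and Kaimanovich \cite{EK}, where it produces non-Liouville walks. Let $\kappa_1,\kappa_2,\dots$ be independent nonnegative integers with
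$$\Pr(\kappa_i\ge k)=q_k=\exp(-k^{1/3}),$$
and put $K_n=\max_{i\le n}\kappa_i$.

\begin{lemma}\label{lem:records}
Almost surely, for all large $n$, exactly one $i\le n$ has $\kappa_i=K_n$, and $n\le K_n/q_{K_n+1}$.
\end{lemma}

\begin{proof}
The first two terms that are at least $k$ both equal $k$ with probability $(1-q_{k+1}/q_k)^2=O(k^{-4/3})$. None of the first $\lceil k/q_{k+1}\rceil$ terms exceeds $k$ with probability at most $\exp(-k)$. Both bounds are summable, and $K_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
For $k\ge1$, put
$$\gamma_k=\beta^k\alpha\beta^{-k},\qquad L_k=\lceil k^3q_k^{-1/2}\rceil,\qquad g_k=t^{L_k}\gamma_kt^{-L_k}.$$
If $\kappa_i=0$, let $\zeta_i$ be uniform on $\{\alpha^{\pm1},\beta^{\pm1},t^{\pm1}\}$. If $\kappa_i=k\ge1$, let it be uniform on $\{g_k^{\pm1}\}$. Since $|g_k|=O(L_k)$ and $\sum q_kL_k^p<\infty$ for $p<2$, the moment condition holds.

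Let $\varepsilon_k$ be the exponent of the first step of the form $g_k^{\pm1}$, and let $P\subset\Gamma$ be the semigroup generated by the elements $\gamma_k^{\varepsilon_k}$. The $\gamma_k$ are a basis of a free abelian group, so $e\notin P$. Consequently
$$P'=\{ft^x: f\ne e \text{ and the value of $f$ at its top lies in } P\}$$
is a subsemigroup of $W$ that does not contain $e$.

Let $n$ be large and put $k=K_n$. The process $\chi(X_m)$ is a lazy simple random walk, so by Lemma~\ref{lem:records},
$$\max_{m\le n}|\chi(X_m)|\le\sqrt n\log n\le kq_k^{-1/2},\qquad\text{while}\qquad L_k-L_{k-1}\ge k^2q_k^{-1/2}.$$
Hence the unique step $g_k^{\pm1}$ taken so far changed a site strictly to the right of all the other changed sites. So $X_n\in P'$ for all large $n$, and $e\notin\bigS_n$ eventually.

It remains to check the Liouville property. With probability tending to one, $K_n\le(2\log n)^3$, and up to time $n$ the projected walk stays within $\sqrt n\log n$ of the origin and visits no site more than $n^{3/5}$ times. Condition on the $\kappa_i$, on the projected walk, and on the times of the steps $\beta^{\pm1}$. At each site, the exponent sum of $\beta$ is then a simple random walk with at most $n^{3/5}$ steps. By Hoeffding's inequality and a union bound, with probability tending to one all these walks stay in $[-n^{1/3},n^{1/3}]$.

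On these events, write $X_n=ft^x$. The support of $f$ lies in a deterministic set of size $O(\sqrt n\log^4n)$. Each value of $f$ is an element of $\Z\wr\Z$ whose position and nonzero lamps lie in $[-2n^{1/3},2n^{1/3}]$, with lamp values in $[-n,n]$. So with probability tending to one, $X_n$ lies in a deterministic set of size $\exp(O(n^{5/6}\log^5n))$. The step distribution has a finite first moment, hence finite entropy. For such walks, $-\frac1n\log\mu^{*n}(X_n)$ converges almost surely to a constant, which vanishes exactly when the walk is Liouville \cite{KV}. Our count shows that this constant is zero.
\end{proof}

\begin{corollary}
The group $W$ carries both AR and non-AR walks. It is not AR, but it has index four in an AR group.
\end{corollary}

\begin{proof}
The first statement follows from Theorems~\ref{thm:wreath} and~\ref{thm:liouville}. Let $\sigma_1$ be the automorphism of $\Gamma$ that inverts $\alpha$ and fixes $\beta$, and let $\sigma_2$ be the one that inverts $\beta$ and fixes $\alpha$. These commuting involutions act on $W$ site by site, fixing $t$. Let $\widehat W=W\rtimes\langle\sigma_1,\sigma_2\rangle$. The normal closure $A$ of $\alpha$ is abelian and is inverted by $\sigma_1$. In $\widehat W/A$, the normal closure of $\beta$ is abelian and is inverted by $\sigma_2$, and the quotient is $\Z\times(\Z/2\Z)^2$. Two applications of Lemma~\ref{lem:involution} show that $\widehat W$ is AR.
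\end{proof}

\begin{corollary}
The group $\oplus_\Z\Z$ is not AR.
\end{corollary}

\begin{proof}
Take a basis $e_0,e_1,\dots$ and steps $\pm e_{\kappa_i}$ with fair signs. Let $\varepsilon_k$ be the sign of the first step $\pm e_k$. By Lemma~\ref{lem:records}, the walk eventually stays among the nonzero vectors whose last nonzero coordinate, say the $k$th, has sign $\varepsilon_k$. These vectors form a proper subsemigroup.
\end{proof}

\section{An amenable group}\label{sec:amenable}

\begin{theorem}\label{thm:amenable}
There is a two-generated group $H$ with a locally solvable normal subgroup whose quotient is $\Z$, such that for every finitely supported walk on $H$, almost surely $e\notin\bigS_n$ for all large $n$. In particular, $H$ is elementary amenable and no simple random walk on $H$ is AR.
\end{theorem}

We look for actions on ordered sets in which the elements $X_n$ all move one point upwards. Since $X_n$ and $X_n^{-1}$ have the same law, the action has to depend on the path. The projection of the walk to $\Z$ sets records alternately on the right and on the left, and we fold the ordered set once for each alternation. Every fold may raise the derived length by one. However, the records drift apart, so a given finitely generated subgroup of the kernel of the projection feels only boundedly many folds.

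\subsection{Folds}

Let $F$ be the free group on $a$ and $t$, and let $\chi:F\to\Z$ be the exponent sum of $t$. The kernel of $\chi$ is the increasing union of the groups
$$N_L=\langle t^iat^{-i}: |i|\le L\rangle.$$
A \emph{chain} is a totally ordered set with an order-preserving right action of $F$.

The following operation is a version of Plante's action of $\Z\wr\Z$ \cite{P}, as generalized by Brum, Matte Bon, Rivas and Triestino \cite[Example 8.1.8]{BMRT1}. Related finite towers of actions appear in their structure theory for solvable groups acting on the line \cite{BMRT2}.

Let $\Omega$ be a chain, let $z\in\Omega$ be fixed by $a$, and let $\varepsilon=\pm1$. The group $F$ acts linearly on the finitely supported functions $\Omega\to\Z$ by $\delta_xg=\delta_{xg}$. Define a cocycle $c$ by
$$c(t)=0,\qquad c(a)=\varepsilon\delta_z,\qquad c(gg')=c(g)g'+c(g').$$

\begin{definition}
The \emph{fold} of $\Omega$ at $z$ with sign $\varepsilon$ is the set $\Omega'$ of triples $(x,\pm,f)$, where $x\in\Omega$ and $f:\Omega\to\Z$ has finite support lying strictly above $x$. We regard such a triple as the function that equals $f$ above $x$, $\pm\infty$ at $x$, and $0$ below $x$. Two triples are compared at the largest point where they differ. The action is
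$$(x,\pm,f)\,g=\big(xg,\ \pm,\ (fg+c(g))|_{>xg}\big).$$
\end{definition}

The cocycle identity shows that this is an action. The largest point where two triples differ is at or above both of their first coordinates, so it is not affected by the truncation. Hence the action preserves the order, and $\Omega'$ is a chain. Write $x^\pm=(x,\pm,0)$. Directly from the definition:
\begin{enumerate}
\item[(F1)] $x\mapsto x^+$ is increasing, $x\mapsto x^-$ is decreasing, and $x^-<y^+$ for all $x,y\in\Omega$;
\item[(F2)] if $x\ge z$ and $s\in\{a^{\pm1},t^{\pm1}\}$, then $x^+s=(xs)^+$ and $x^-s=(xs)^-$.
\end{enumerate}
So $\Omega'$ contains the part of $\Omega$ above $z$, with a mirror image of it underneath.

\begin{definition}
A \emph{tower} is a finite sequence of chains $\Omega_k,\Omega_{k-1},\dots,\Omega_J$, where $k\ge J\ge0$, such that:
\begin{itemize}
\item $\Omega_k$ is $\Z$, with the usual or the reversed order, where $t$ adds one and $a$ acts trivially;
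\item for $J<j\le k$, the chain $\Omega_{j-1}$ is a fold of $\Omega_j$ at a point $z_j$ that is fixed by $N_j$.
\end{itemize}
The group $H$ is the quotient of $F$ by the subgroup of elements that act trivially on every chain of every tower.
\end{definition}

Note that $\chi$ descends to $H$. The next lemma shows that its kernel there is locally solvable.

\begin{lemma}\label{lem:solvable}
For $L\ge1$, the image of $N_L$ in $H$ is solvable of derived length at most $2L$.
\end{lemma}

\begin{proof}
Fix a tower. An element $g$ that is trivial on $\Omega_j$ acts on $\Omega_{j-1}$ by adding a truncation of $c(g)$, and such maps commute. So each fold raises the derived length of the image of $N_L$ by at most one.

Now let $j\ge2L$. Since $N_{2L}$ fixes $z_j$, the group $N_L$ fixes $z_jt^{-i}$ for $|i|\le L$. As $c(t^iat^{-i})=\varepsilon\delta_{z_jt^{-i}}$, the restriction of $c$ to $N_L$ is a homomorphism to an abelian group. So if $[N_L,N_L]$ is trivial on $\Omega_j$, it is also trivial on $\Omega_{j-1}$. It is trivial on $\Omega_k$, and at most $2L-1$ folds have $j<2L$. This gives the bound $2L$ on every chain of every tower, and hence in $H$.
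\end{proof}

\subsection{Words that zigzag}

Let $s_1s_2\cdots$ be an infinite word in $a^{\pm1},t^{\pm1}$, not necessarily reduced. Its \emph{level} at time $m$ is $Y_m=\chi(s_1\cdots s_m)$. The \emph{count} of a level $y$ in a time interval is the sum of the exponents of the letters $s_m=a^{\pm1}$ in that interval with $Y_m=y$. The level is \emph{lit} in the interval if its count is nonzero. Put $\theta_j=(-1)^j$.

\begin{definition}
The word \emph{zigzags} if there are strictly increasing times $\tau_j$ and integers $r_j$ such that, for all large $j$:
\begin{enumerate}
\item[(a)] $r_{j+2}\ge r_j+2j$;
\item[(b)] $-r_{j-1}+2j<\theta_jY_m\le r_j+2j$ for $\tau_{j-1}\le m\le\tau_j$;
\item[(c)] the maximum of $\theta_jy$ over the levels $y$ lit in $(\tau_{j-1},\tau_j]$ is $r_j+1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:zigzag}
If a word zigzags, then its sufficiently long prefixes generate a subsemigroup of $H$ that does not contain $e$.
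\end{lemma}

\begin{proof}
Let $I_j$ be the interval of integers with endpoints $\theta_{j+1}r_{j+1}$ and $\theta_{j+2}r_{j+2}$. By (a), these intervals eventually increase, and they exhaust $\Z$. By (a) and (b), for large $j$ the level stays in $I_j$ during $[\tau_{j-1},\tau_j]$. So we can fix $J\ge3$ such that (a), (b), (c) and $r_j\ge j$ hold for all $j\ge J-2$, and such that $Y_m\in I_J$ for all $m\le\tau_J$.

A \emph{segment} in a chain $\Omega$ is a strictly monotone map $\phi$ from an interval of integers to $\Omega$ with $\phi(y)a=\phi(y)$ and $\phi(y)t=\phi(y+1)$ wherever both sides are defined. If $[y-L,y+L]$ lies in the domain of $\phi$, then $N_L$ fixes $\phi(y)$.

Fix $k>J$. By downward induction we construct a tower $\Omega_k,\dots,\Omega_J$ and segments $\phi_j:I_j\to\Omega_j$, increasing for odd $j$ and decreasing for even $j$, such that the point $z_j=\phi_j(\theta_jr_j)$ satisfies
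\begin{equation}\label{eq:ind}
\phi_j(Y_{\tau_j})\,s_{\tau_j+1}\cdots s_m\ge z_j\qquad(\tau_j\le m\le\tau_k).
\end{equation}
For $j=k$, take $\phi_k(y)=y$ and order $\Z$ accordingly. Then \eqref{eq:ind} says that $\theta_kY_{\tau_k}\le r_k$, which follows from (b) for $k+1$.

Suppose that $\Omega_j$ and $\phi_j$ have been constructed, with $j>J$. We treat odd $j$; for even $j$, reverse the signs of all levels. Put $b=-r_j$. Then
$$I_j=[-r_{j+2},r_{j+1}],\qquad I_{j-1}=[b,r_{j+1}],\qquad z_j=\phi_j(b).$$
Since $[b-j,b+j]\subset I_j$, the group $N_j$ fixes $z_j$. Let $\nu_m(y)$ be the count of $y$ in $(\tau_{j-1},m]$. By (c), the only level below $b$ where $\nu_{\tau_j}$ is nonzero is $b-1$. Let $\varepsilon$ be the sign of $\nu_{\tau_j}(b-1)$, and let $\Omega_{j-1}$ be the fold of $\Omega_j$ at $z_j$ with this sign. By (F1) and (F2),
$$\phi_{j-1}(y)=\phi_j(y)^-\qquad(y\in I_{j-1})$$
is a decreasing segment. Its domain contains $Y_{\tau_{j-1}}$, by (b) for $j-1$.

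Consider the points $p_m=\phi_{j-1}(Y_{\tau_{j-1}})\,s_{\tau_{j-1}+1}\cdots s_m$. For $\tau_{j-1}\le m\le\tau_j$, condition (b) reads $b-2j\le Y_m<r_{j-1}-2j$. We claim that for these $m$,
\begin{equation}\label{eq:orbit}
p_m=\Big(\phi_j(Y_m),\ -,\ \varepsilon\sum_{y=b-2j}^{b-1}\nu_m(y)\,\delta_{\phi_j(Y_m+b-y)}\Big).
\end{equation}
All the arguments of $\phi_j$ here lie in $[b-2j,r_{j-1})\subset I_j$. A letter $t^{\pm1}$ shifts them by $\pm1$. A letter $a^{\pm1}$ fixes the corresponding points and adds $\pm\varepsilon\delta_{\phi_j(b)}$, which survives the truncation exactly when $Y_m<b$. So \eqref{eq:orbit} follows by induction on $m$. In particular, the function $p_m$ vanishes at and above $\phi_j(r_{j-1})$. Hence
$$p_m>\phi_j(r_{j-1})^-=z_{j-1}\qquad(\tau_{j-1}\le m\le\tau_j).$$

At $m=\tau_j$, the third coordinate in \eqref{eq:orbit} is a positive multiple of $\delta_{\phi_j(Y_{\tau_j}+1)}$. Thus $p_{\tau_j}>\phi_j(Y_{\tau_j})^+$. Using \eqref{eq:ind}, (F2) and (F1), we get
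\begin{equation}\label{eq:above}
p_m>\big(\phi_j(Y_{\tau_j})\,s_{\tau_j+1}\cdots s_m\big)^+>x^-\qquad(x\in\Omega_j,\ \tau_j\le m\le\tau_k).
\end{equation}
This proves \eqref{eq:ind} for $j-1$ and completes the induction.

Finally, let $p=\phi_J(0)=\phi_{J+1}(0)^-$. The level stays in $I_J$ up to time $\tau_J$, so $p\,s_1\cdots s_{\tau_J}=\phi_J(Y_{\tau_J})$. By \eqref{eq:above} with $j=J+1$,
$$p\,s_1\cdots s_m>p\qquad(\tau_{J+1}\le m\le\tau_k).$$
Any nonempty product of these prefixes also moves $p$ strictly upwards, and so is nontrivial in $H$. Since $J$ does not depend on $k$, the lemma follows.
\end{proof}

\subsection{Random words}

Let $\mu$ be a finitely supported step distribution on $H$, and choose a nonempty word for each element of its support. Concatenating the words for $\zeta_1,\zeta_2,\dots$ gives a random infinite word.

\begin{lemma}\label{lem:random}
This word almost surely zigzags.
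\end{lemma}

\begin{proof}
The counts $\nu(y)$ of a finite word $w$ depend only on its image in $H$. Indeed, in the fold of $\Z$ at $0$ with sign $+1$ we have $c(w)=\sum_y\nu(y)\delta_{\chi(w)-y}$, and this can be read from $x^+w$ when $x$ is very negative.

Write $a=g_1\cdots g_d$ in $H$, with $g_i\in\supp\mu$, and group the steps of the walk into consecutive \emph{blocks} of $d$ steps. Call a block \emph{special} if it is $(g_1,\dots,g_d)$ or $(g_d^{-1},\dots,g_1^{-1})$. These two possibilities are equally likely, with total probability $p>0$. A special block returns to its starting level, changes the count of that level by $\pm1$, and changes no other count. Let $Z_n$ be the level after $n$ blocks, and let $\ell$ bound the number of letters in a block. Then $Z_n$ is a nonconstant symmetric random walk on $\Z$ with steps of size at most $\ell$.

Put $T_0=0$ and $h_{-1}=h_0=4$. For $j\ge1$, define
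\begin{align*}
U_j&=\min\{n\ge T_{j-1}:\theta_jZ_n\ge h_{j-2}+5j\},\\
T_j&=\min\{n>U_j:\theta_jZ_n\le-h_{j-1}+4j\},\\
h_j&=\max\{\theta_jZ_n: T_{j-1}\le n\le T_j\}.
\end{align*}
These stopping times are almost surely finite. We have $h_j\ge h_{j-2}+5j$, and so $h_{j-1}\ge4j$. \emph{Phase} $j$ consists of the blocks $T_{j-1}+1,\dots,T_j$. We call it \emph{good} if:
\begin{enumerate}
\item[(i)] $\theta_jZ_n>-h_{j-1}+4j$ for $T_{j-1}\le n\le U_j$;
\item[(ii)] some level $y$ with $\theta_jy\ge h_j-j$ is lit in this phase.
\end{enumerate}

\noindent\emph{Claim: almost surely all but finitely many phases are good.}

Let $R_j=h_j+h_{j-1}$, which is increasing in $j$. At time $U_j$, the walk $\theta_jZ$ is at least $R_{j-1}$ above $-h_{j-1}+4j$ and at most $R_{j-1}$ below $h_{j-2}+R_{j-1}$. By optional stopping, it reaches the latter height before time $T_j$ with conditional probability at least $1/(2+\ell)$. In that case $R_j\ge2R_{j-1}$. Therefore $\mathbb E[1/R_j]$ decays exponentially.

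For $j\ge2$, at time $T_{j-1}$ the walk $\theta_jZ$ is at most $9j$ below $h_{j-2}+5j$. By optional stopping again, (i) fails with conditional probability at most $(9j+\ell)/R_{j-1}$. The expectations of these bounds are summable.

For (ii), condition on the sequence of nonzero increments of $Z$. This determines $h_j$ and the sequence of levels that $Z$ visits in phase $j$. On its way from $h_j$ down to a nonpositive value, $\theta_jZ$ visits at least $j/\ell$ distinct points of $[h_j-j,h_j]$. Select one arrival at each of them. The blocks immediately following these arrivals are independently special with probability $p$, and their signs are independent and fair. Given everything except these signs, each level whose selected block is special is lit with probability at least $1/2$, independently of the others. So (ii) fails with probability at most $(1-p/2)^{j/\ell}$. The Borel--Cantelli lemma gives the Claim.

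\medskip
Let $\tau_j$ be the number of letters in the first $T_j$ blocks. For large $j$, define $r_j$ by (c). Then (ii) gives
$$h_j-j-1\le r_j\le h_j+\ell.$$
Hence $r_{j+2}-r_j\ge5(j+2)-(j+3)-\ell$, which implies (a) for large $j$. For $\tau_{j-1}\le m\le\tau_j$, condition (i) and the definition of $T_j$ give
$$-r_{j-1}+3j-\ell\le-h_{j-1}+4j-\ell<\theta_jY_m\le h_j+\ell\le r_j+j+1+\ell.$$
This implies (b) for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
By Lemma~\ref{lem:solvable}, the kernel of $\chi:H\to\Z$ is locally solvable. The elements $X_n$ are represented by longer and longer prefixes of the random word. By Lemmas~\ref{lem:zigzag} and~\ref{lem:random}, almost surely $e\notin\bigS_n$ for all large $n$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:wreath}, every simple random walk on $H\wr\Z$ is AR. So even among amenable groups, algebraic recurrence of simple random walks does not pass to finitely generated subgroups.
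\end{remark}

\section{Open Questions}\label{sec:questions}

\begin{itemize}
\item \emph{Are finitely supported Liouville walks AR?} The walk in Theorem~\ref{thm:liouville} has an infinite second moment, and we do not expect the walks in Theorem~\ref{thm:amenable} to be Liouville.

\item \emph{Solvable groups.} The towers in Section~\ref{sec:amenable} have unbounded length. Is simple random walk on every finitely generated solvable group AR?

\item \emph{Generating sets.} Can one group carry two simple random walks, exactly one of which is AR?

\item \emph{Does every countable amenable group carry an AR walk?} We do not know the answer for $H$.
\end{itemize}

\end{document}
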